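\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HypHC}{\textsc{HypHC}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\rdec}{\mathsf{rdec}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}

\begin{document}
\title{Hyperbolic Hierarchical Clustering Without Constraints:\\ Exactness and the Role of Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\HypHC{} relaxes Dasgupta's cost for hierarchical clustering to a function of $n$ points in hyperbolic space, using a softmax at temperature $\tau$. Chami, Gu, Chatziafratis and R\'e proved a $(1+\varepsilon)$-approximation at low temperature, provided that the optimization is restricted to \emph{spread} embeddings. We remove this restriction and find that the unconstrained problem calls for high temperature. For $\tau\ge1$ and in any dimension, every embedding can be rounded to a tree whose expected cost is at most $1+84/\tau$ times the relaxed cost. For $\tau\ge Kn$, with $K$ an absolute constant, the relaxation is exact, and the original decoder maps every embedding that is close enough to the infimum to an optimal tree. The dependence on $\tau$ is sharp. In the Poincar\'e disk, the worst-case ratio of the discrete to the relaxed optimum is $\Theta_\tau(n^{(1-\tau)/(2-\tau)})$ for $\tau<1$ and $1+\Theta(1/\tau)$ for $1\le\tau\le n/1000$. The main tool is a random binary tree whose triplet probabilities equal the softmax probabilities of a given ultrametric.
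\end{abstract}

\section{Introduction}
Hierarchical Clustering (HC) arranges $n$ datapoints as the leaves of a binary tree, so that similar points lie in small subtrees. Dasgupta~\cite{das} turned this goal into the minimization of a cost function. Chami et al.~\cite{hyphc} then proposed \HypHC{}, which makes the cost accessible to gradient descent. It embeds the leaves in the Poincar\'e disk, replaces the lowest common ancestor (LCA) by a geometric analogue, and compares the three LCA depths of each triplet with a softmax at temperature $\tau$.

Their main theorem states that, for $\tau\le O(1/\log(1/\varepsilon))$, the minimizer over \emph{spread} embeddings decodes to a $(1+\varepsilon)$-approximate tree. In a spread embedding the LCA depths of every triplet span a range of order at least $n$, and so already describe a binary tree. Their experiments drop this constraint. This leaves three questions:
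\begin{enumerate}
\item[(1)] Does the guarantee hold for the \textbf{unconstrained} problem?
\item[(2)] Can the relaxation be \textbf{exact}, with $\varepsilon=0$?
\item[(3)] How does its quality depend on the \textbf{temperature}?
\end{enumerate}
We answer them as follows.
\begin{enumerate}
\item[(1)] At very low temperature it fails: all near-minimizers can decode to trees that are a factor $\Omega(n/\log n)$ from optimal (Proposition~\ref{prop:low}). For $\tau\ge\max\{1,84/\varepsilon\}$ it holds with a new randomized decoder, for every $n$ and every dimension (Theorem~\ref{thm:main}(a)).
\item[(2)] For $\tau\ge Kn$ the unconstrained relaxation is exact, with the original objective and the original decoder (Theorem~\ref{thm:main}(b)).
\item[(3)] We determine the order of the relaxation gap in the disk. It is polynomial in $n$ for $\tau<1$, bounded from $\tau=1$ on, and disappears at $\tau=\Theta(n)$ (Theorem~\ref{thm:gap}).
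\end{enumerate}
In the low-temperature setting of~\cite{hyphc}, we also reduce the required spread from order $n$ to the constant $5$.

\section{Related Work}
\paragraph{Gradient-based hierarchical clustering}
The closest result is Theorem 4.1 of~\cite{hyphc}, and we know of no later strengthening of it. Lang et al.~\cite{lang} normalize the \HypHC{} objective, show that this preserves its minimizers, and bound the number of triplets needed to estimate it. Z\"ugner et al.~\cite{zug} and Kollovieh et al.~\cite{eph} parameterize distributions over trees instead. The latter show that the optimal \emph{expected} Dasgupta cost equals the discrete optimum. The \HypHC{} objective is not defined as an expectation over trees, and Theorem~\ref{thm:gap} shows that in general it is not one.

\paragraph{Dasgupta's cost}
We use the triplet form of the cost, due to Wang and Wang~\cite{ww}, and the complementary reward of Moseley and Wang~\cite{mw}. Charikar and Chatziafratis~\cite{cc} give an $O(\sqrt{\log n})$-approximation and rule out constant factors under the Small Set Expansion hypothesis. Like~\cite{hyphc}, we study the quality of the relaxation, and do not claim that it can be minimized efficiently.

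\paragraph{Random trees}
Our decoder builds on known devices. Recursive cutting by random hyperplanes appears in stochastic geometry~\cite{nw}, and a related random cut algorithm for HC appears in~\cite{ccny}. Randomly shifted scales are standard in tree embeddings~\cite{bartal,frt}. The multispecies coalescent~\cite{dr} also turns an ultrametric into a random tree with explicit triplet probabilities, but these differ from the softmax ones. One lemma uses path coupling~\cite{bd}.

\section{Background}
\subsection{Similarity-based hierarchical clustering}
Fix $n\ge3$ and similarities $w_{ij}=w_{ji}\ge0$. For a rooted binary tree $T$ on the leaves $[n]$, let $|T[i\vee j]|$ be the number of leaves below the LCA of $i$ and $j$. Dasgupta's cost is $C(T)=\sum_{i<j}w_{ij}|T[i\vee j]|$, and $\OPT$ is its minimum. We say that $ij|k$ holds in $T$ if $k$ is not below $i\vee j$.

A \emph{profile} is a real array $p_{ij|k}=p_{ji|k}$ such that the vector $p(i,j,k)=(p_{ij|k},p_{ik|j},p_{jk|i})$ sums to $1$ for all distinct $i,j,k$. Its cost is the affine function
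\[
C(p)=\sum_{i<j}w_{ij}\Big(2+\sum_{k\ne i,j}(1-p_{ij|k})\Big).
\]
The indicator profile $p^T$ of a tree has $C(p^T)=C(T)$. A symmetric array $v$ has the softmax profile $\sigma(v)_{ij|k}=e^{v_{ij}}/(e^{v_{ij}}+e^{v_{ik}}+e^{v_{jk}})$.

\subsection{Hyperbolic geometry}
Let $\B_d$ be the open Poincar\'e ball of dimension $d\ge2$, and let $Z=(z_1,\dots,z_n)\in\B_d^n$. The \emph{depth} $h_{ij}$ is the hyperbolic distance from the origin to the geodesic segment from $z_i$ to $z_j$. This is the shortest-path definition of the LCA in~\cite{hyphc}. The closed formula given there uses the complete geodesic (see~\cite{lang}), and the two agree when $|z_i|=|z_j|$.

We compute in Klein coordinates $x_i=2z_i/(1+|z_i|^2)$. Geodesics are then straight, and a point $x$ is at distance $\operatorname{artanh}|x|$ from the origin. For $i\neq j$ put
\[
a_i=\sqrt{1-|x_i|^2},\qquad \Delta_{ij}=|x_i-x_j|+a_i+a_j .
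\]
Then $\Delta$ is a metric on $[n]$, and it is within a constant factor of $e^{-h}$ (Lemma~\ref{lem:geo}).

\section{Unconstrained Hyperbolic Hierarchical Clustering}
The \HypHC{} objective and its unconstrained value are
\[
C_\tau(Z)=C(p^Z),\quad\text{where } p^Z=\sigma(h/\tau),\qquad \OPT_\tau=\inf_{Z\in\B_d^n}C_\tau(Z).
\]
We always have $\OPT_\tau\le\OPT$ (Lemma~\ref{lem:encode}). The infimum need not be attained, so we state guarantees for every $Z$. The decoder $\dec(Z)$ of~\cite{hyphc} starts from singletons and scans the pairs by decreasing depth. It joins the trees containing $i$ and $j$ whenever they differ. Ties may be broken arbitrarily.

\subsection{From embeddings to random ultrametrics}\label{sec:cuts}
Call a symmetric real array $u$ a \emph{hierarchy} if $u_{ij}\ge\min\{u_{ik},u_{kj}\}$ for all distinct $i,j,k$. Equivalently, $e^{-u}$ is an ultrametric.

Consider the following Poisson process of cuts (bipartitions) of $[n]$. Isotropic random hyperplanes arrive over time, with intensity normalized so that those separating $x$ from $y$ arrive at rate $|x-y|$. Each one cuts the points $x_i$. Independently, the cut that isolates $i$ arrives at rate $a_i$. The first time $S_{ij}$ at which a cut separates $i$ from $j$ is exponential with rate $\Delta_{ij}$, and
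\begin{equation}\label{eq:u}
u_{ij}=\tau^{-1}\log S_{ij}
\end{equation}
is a hierarchy. Applying the cuts in order of arrival to all current clusters gives a binary tree, the \emph{cut tree}.

\subsection{Randomized decoding}
For a hierarchy, the softmax relaxation loses nothing.
\begin{lemma}\label{lem:round}
For every hierarchy $u$ there is a random binary tree $T_u$ with $\Pr[\,ij|k\text{ holds in }T_u]=\sigma(u)_{ij|k}$ for all distinct $i,j,k$.
\end{lemma}
The construction is in Appendix~\ref{app:round}. Our decoder $\rdec(Z)$ samples the cuts. It returns the cut tree if $\tau<4$, and otherwise returns $T_u$ for the hierarchy~\eqref{eq:u}. Like $\dec$, it does not look at $w$.

\subsection{Approximation ratio results}
\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for all $n$, $d$, $w$ and all $Z\in\B_d^n$.
\begin{enumerate}
\item[(a)] If $\tau\ge1$, then $\E\,C(\rdec(Z))\le(1+84/\tau)\,C_\tau(Z)$.
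\item[(b)] If $\tau\ge Kn$, then $\OPT_\tau=\OPT$ and
\[
C(\dec(Z))-\OPT\le(Kn+1)\,\big(C_\tau(Z)-\OPT\big).
\]
\end{enumerate}
\end{theorem}
By (a), an $\alpha$-approximate minimizer of $C_\tau$ gives a tree of expected cost at most $\alpha(1+84/\tau)\OPT$. By (b), every embedding close enough to the infimum decodes to an optimal tree. For integer similarities, an error below $1/(Kn+1)$ suffices.

The proof is in Appendix~\ref{app:main}. The hierarchy~\eqref{eq:u} differs from $h/\tau$ by noise of order $1/\tau$, which together with Lemma~\ref{lem:round} gives (a). For (b), we show that the rounding has enough unused freedom to cancel errors of order $1/n$ exactly.

Let $G_n(\tau)=\sup_{w\ne0}\OPT/\OPT_\tau$ be the relaxation gap in the disk, $d=2$.
\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item[(a)] For fixed $0<\tau<1$, $G_n(\tau)=\Theta_\tau\big(n^{(1-\tau)/(2-\tau)}\big)$.
\item[(b)] For $1\le\tau\le n/1000$, $\ 1+\frac1{500\tau}\le G_n(\tau)\le1+\frac{84}\tau$.
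\item[(c)] For $\tau\ge Kn$, $G_n(\tau)=1$.
\end{enumerate}
\end{theorem}
The lower bounds hold in every dimension, since $\B_d$ contains the disk. Thus no decoder can extend Theorem~\ref{thm:main}(a) to a fixed $\tau<1$ with a bounded factor, or improve the order $1/\tau$. The threshold in Theorem~\ref{thm:main}(b) is optimal up to a constant, and so is its factor $Kn+1$ (Remark~\ref{rem:factor}).

Finally, we return to low temperatures.
\begin{proposition}\label{prop:low}
\begin{enumerate}
\item[(a)] For each $n$ there are $w$ and $\tau_0>0$ such that, for all $\tau\le\tau_0$, every $Z$ with $C_\tau(Z)\le\OPT_\tau+1/(4n)$ has $C(\dec(Z))\ge\Omega(n/\log n)\cdot\OPT$.
\item[(b)] If in every triplet the largest and smallest depths differ by more than $5$, then $C(\dec(Z))\le(1+e^{-3/\tau})C_\tau(Z)$ for all $\tau>0$. The infimum of $C_\tau$ over such embeddings is at most $\OPT$.
\end{enumerate}
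\end{proposition}

\section{Practical Considerations}
\paragraph{Decoding time}
With real arithmetic, $\rdec$ runs in expected polynomial time. Each pair not yet separated proposes, at rate $\Delta_{ij}$, a random cut that separates it. The proposal is accepted with probability one over the number of such pairs that it separates. This simulates exactly the at most $n-1$ cuts that matter. The rounding of Appendix~\ref{app:round} acts only near the at most $n-1$ distinct values of $u$.

\paragraph{Precision}
A high temperature has a price. To resolve a triplet decisively, its depths must differ by much more than $\tau$. The points then lie close to the boundary, as they do in spread embeddings.

\section{Conclusion}
Without constraints, the \HypHC{} relaxation has a polynomial gap below $\tau=1$, is within $1+O(1/\tau)$ of the discrete optimum from $\tau=1$ on, and is exact from $\tau=\Theta(n)$ on. We have not determined the exponent for $\tau<1$ when $d\ge3$. We also do not know how well the deterministic decoder does at constant $\tau$ on embeddings arbitrarily close to the infimum. On merely $(1+o(1))$-approximate minimizers it can lose a constant factor (Remark~\ref{rem:factor}).

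\appendix
\section{Preliminaries}
\subsection{Notations}
Logarithms are natural and $\|\cdot\|$ is the maximum norm. For a hierarchy $u$, the \emph{level-$t$ blocks} are the classes of the equivalence relation ``$i=j$ or $u_{ij}>t$''. In each triplet the two smallest values of $u$ coincide. We call this value $\lambda$ and the largest value $\mu$. If $u_{ii'}>\mu$, replacing $i$ by $i'$ leaves all three values unchanged.

In the disk, $\theta_i$ is the polar angle of $x_i$, and $\theta_{ij}\in[0,\pi]$ is the angular distance. We put $\delta_{ij}=\theta_{ij}+a_i+a_j$, also when $i=j$. A point is specified by its angle and by $a_i\in(0,1]$.

\subsection{LCA depths}
\begin{lemma}\label{lem:geo}
For distinct $i,i',j$:
\begin{enumerate}
\item[(i)] $\Delta_{ij}/6\le e^{-h_{ij}}\le\Delta_{ij}$.
\item[(ii)] If $\Delta_{ii'}\le\rho\min\{\Delta_{ij},\Delta_{i'j}\}$, then $|h_{ij}-h_{i'j}|\le3\sqrt\rho$.
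\item[(iii)] In the disk, $\delta_{ij}/18\le e^{-h_{ij}}\le2\delta_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_{ij}=1/\cosh h_{ij}$, the maximum of $\sqrt{1-|x|^2}$ on the segment $[x_i,x_j]$. Expanding the square gives
\[
D_{ij}=\max_{0\le s\le1}\Big|\big(\sqrt{1-s}\,a_i,\ \sqrt s\,a_j,\ \sqrt{s(1-s)}\,(x_i-x_j)\big)\Big| .
\]
Hence $D_{ij}\le\Delta_{ij}$. Taking $s=1/2$ and using Cauchy--Schwarz gives $D_{ij}\ge\Delta_{ij}/\sqrt8$. Since $D_{ij}/2\le e^{-h_{ij}}\le D_{ij}$, (i) follows.

The formula also gives $|D_{ij}-D_{i'j}|\le\Delta_{ii'}$. If $y=h_{ij}-h_{i'j}\ge0$, then $1+y^2/2\le\cosh y\le D_{i'j}/D_{ij}\le1+\sqrt8\rho$. This proves (ii).

The point $x_i$ is within $1-|x_i|\le a_i$ of $(\cos\theta_i,\sin\theta_i)$. Thus $\Delta_{ij}\le2\delta_{ij}$ and $\theta_{ij}\le\frac\pi2\Delta_{ij}$, so $\delta_{ij}\le3\Delta_{ij}$. Now (iii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:encode}
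For every tree $T$ there is a sequence of embeddings in the disk along which $p^Z\to p^T$ and the range of the depths in each triplet tends to infinity. In particular, $\OPT_\tau\le\OPT$.
\end{lemma}
\begin{proof}
Let $b_1(i)b_2(i)\dots$ be the binary address of leaf $i$. For $M\ge3$ set $\theta_i=\sum_mb_m(i)M^{-m}$ and $a_i=M^{-n}$. If the addresses of $i$ and $j$ first differ at position $m$, then $h_{ij}=m\log M+O(1)$ by Lemma~\ref{lem:geo}(iii). Let $M\to\infty$.
\end{proof}

\subsection{Softmax and noise estimates}
Directly from the definition,
\begin{equation}\label{eq:soft}
\tfrac12\min\{1,e^{(h_{ik}-h_{ij})/\tau}\}\le1-p^Z_{ij|k}\le e^{(h_{ik}-h_{ij})/\tau}+e^{(h_{jk}-h_{ij})/\tau}.
\end{equation}
For $v\in\mathbb R^3$, let $\omega(v)$ be its largest entry minus its second largest. Row $a$ of the Jacobian of the softmax has absolute sum $2\sigma_a(1-\sigma_a)\le4e^{-\omega(v)}$. Since $\omega$ is $2$-Lipschitz,
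\begin{equation}\label{eq:lip}
\|\sigma(v)-\sigma(v')\|\le4y\,e^{2y}e^{-\omega(v)},\qquad y=\|v-v'\|.
\end{equation}
Write the hierarchy~\eqref{eq:u} as $u_{ij}=(h_{ij}+\xi_{ij})/\tau$. By Lemma~\ref{lem:geo}(i), $\Pr[\xi_{ij}\le-t]\le6e^{-t}$ and $\Pr[\xi_{ij}\ge t]\le\exp(-e^t)\le e^{-t}$. Let $\zeta$ be the largest $|\xi|$ among the three pairs of a triplet. Then for $t\ge0$,
\begin{equation}\label{eq:tail}
\Pr[|\xi_{ij}|\ge t]\le7e^{-t},\qquad\Pr[\zeta\ge t]\le21e^{-t}.
\end{equation}

\section{Rounding construction: proof of Lemma~\ref{lem:round}}\label{app:round}
We build the tree from the top down. We use two operations, each applied to all current clusters with fresh randomness.
\begin{itemize}
\item $\mathsf S(t)$: divide the cluster into its intersections with the level-$t$ blocks, and join these parts by a uniformly random binary tree.
\item $\mathsf B(t)$: color the level-$t$ blocks red or blue, independently and uniformly, and split the cluster by color.
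\end{itemize}
Given $L>0$, let $t_m=t_0+mL$ for $m\in\mathbb Z$, with $t_0$ uniform in $[0,L)$. The \emph{plain schedule} performs $\mathsf S(t_m)$ for increasing $m$. The \emph{twisted schedule}, with a parameter $0<\ell<L/2$, performs $\mathsf B(t_m+\ell)$ and then $\mathsf S(t_m)$ for increasing $m$. Operations at very low levels do nothing, and both schedules end with singletons.

\paragraph{One triplet}
Fix a triplet and put $g=\mu-\lambda$. Suppose that it is still contained in one cluster.
\begin{itemize}
\item An operation at level $t<\lambda$ cannot split it.
\item If $\lambda\le t<\mu$, then $\mathsf S$ splits it and $\mathsf B$ splits it with probability $1/2$. Both keep the deepest pair together.
\item If $t\ge\mu$, then $\mathsf S$ splits it and $\mathsf B$ splits it with probability $3/4$. The three resolutions are equally likely.
\end{itemize}
Let $F(g)$ be the probability that the first operation to split the triplet has its level in $[\lambda,\mu)$. The deepest pair is chosen with probability $\frac13+\frac23F(g)$, and the other two pairs are equally likely. The softmax value is $e^g/(e^g+2)$. So we need a mixture of schedules for which $F$ equals
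\[
f(g)=\frac{e^g-1}{e^g+2}.
\]

Write $\Lambda_a(g)=\min\{a,g\}$. Let $\lambda+x$ be the first grid point that is at least $\lambda$, so that $x$ is uniform in $[0,L)$. The plain schedule has $LF=\Lambda_L$. These functions are concave, whereas $f$ is convex near $0$, and this is why we need the twisted schedule.

In the twisted schedule, suppose first that $x<L-\ell$. The first relevant operations are $\mathsf B(\lambda+x+\ell)$ and $\mathsf S(\lambda+x)$, and the conditional value of $F$ is
\[
H=\tfrac14\mathbf 1[g>x]+\tfrac34\mathbf 1[g>x+\ell].
\]
If $x\ge L-\ell$, these operations are preceded by $\mathsf B(\lambda+x-L+\ell)$, and the conditional value is $\frac12\mathbf 1[g>x-L+\ell]+\frac12H$. Integrating over $x$ gives
\begin{equation}\label{eq:twist}
LF=-\tfrac14\Lambda_\ell+\tfrac18\Lambda_{L-\ell}+\tfrac12\Lambda_L+\tfrac38\Lambda_{L+\ell}.
\end{equation}

\paragraph{The mixture}
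We have $f=\int_0^\infty\psi(a)\Lambda_a\,da$, where
\[
\psi(a)=-f''(a)=\frac{3e^a(e^a-2)}{(e^a+2)^3}.
\]
The function $\psi$ is negative exactly on $(0,\log2)$, where its integral is $\frac13-\frac38=-\frac1{24}$. Also $\int_{\log8}^\infty\psi=\frac6{25}$. Let $\ell$ have density $-24\psi$ on $(0,\log 2)$. Let $\nu(L)=\frac{25}{36}\psi(L)\mathbf 1[L\ge\log8]$, which has integral $\frac16$. For $a>\log2$ define
\[
\chi(a)=\psi(a)-\E_\ell\big[\tfrac18\nu(a+\ell)+\tfrac12\nu(a)+\tfrac38\nu(a-\ell)\big].
\]
We check that $\chi\ge0$. The function $e^a\psi(a)$ increases for $a\ge\log2$, and $\psi$ decreases for $a\ge\log8$. Moreover, $\psi(\log4)=1/9$ and $\psi(\log8)=0.144$.
\begin{itemize}
\item For $a\le\log4$, the bracket vanishes.
\item For $\log4<a<\log8$, it is at most $\frac18\nu(\log8)=\frac1{80}$, while $\psi(a)\ge\frac1{18}$.
\item For $a\ge\log8$, it is at most $\frac{25}{36}(\frac18+\frac12+\frac34)\psi(a)=\frac{275}{288}\psi(a)$.
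\end{itemize}
The last case also gives
\begin{equation}\label{eq:chi}
\chi(a)\ge\tfrac{13}{288}\psi(a)\ge e^{-a}/20\qquad(a\ge\log8).
\end{equation}

Choose the plain schedule with density $L\chi(L)$ in $L$. Choose the twisted schedule with density $L\nu(L)$ in $L$ and an independent $\ell$. In~\eqref{eq:twist}, the term $-\frac14\Lambda_\ell$ contributes $\int_0^{\log2}\psi(a)\Lambda_a\,da$, because $\frac14\cdot\frac16\cdot24=1$. By the definition of $\chi$, the remaining terms and the plain schedules contribute $\int_{\log2}^\infty\psi(a)\Lambda_a\,da$. So the mixture has $F=f$. As $g\to\infty$, each schedule's $F$ increases to $1$, and so does $f$. Hence the mixture has total mass $1$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Proof of part (a)}
Let $\tau\ge4$. On each triplet, every entry of $\sigma(u)$ is at most $e^{2\zeta/\tau}$ times the corresponding entry of $p^Z$. Therefore $1-\sigma(u)_{ij|k}\le e^{2\zeta/\tau}(1-p^Z_{ij|k})$. By~\eqref{eq:tail},
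\[
\E e^{2\zeta/\tau}\le1+\int_0^\infty\frac2\tau e^{2t/\tau}\,21e^{-t}\,dt=1+\frac{42}{\tau-2}\le1+\frac{84}\tau .
\]
Since $w\ge0$, Lemma~\ref{lem:round} gives the claim.

Let $1\le\tau<4$. A cut that splits a triplet separates exactly two of its pairs. So $ij|k$ fails in the cut tree with probability
\[
\frac{2\Delta_{ij}}{\Delta_{ij}+\Delta_{ik}+\Delta_{jk}}\le\min\Big\{1,\frac{\Delta_{ij}}{\Delta_{ik}}\Big\}\le12\,(1-p^Z_{ij|k}).
\]
The last step uses~\eqref{eq:soft}, Lemma~\ref{lem:geo}(i) and $\tau\ge1$. Finally, $12\le1+84/\tau$. \qed

\subsection{Proof of part (b)}
A \emph{perturbation} is a difference of two profiles, so its three entries on each triplet sum to zero. We use the following lemma, which is proved in Appendix~\ref{app:absorb}.

\begin{lemma}\label{lem:absorb}
Let $u$ be a hierarchy and $\phi$ a perturbation. Suppose that every triplet $(i,j,k)$ satisfies
\begin{enumerate}
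\item[(i)] $\|\phi(i,j,k)\|\le\eta\,e^{\lambda-\mu}$, and
\item[(ii)] $\|\phi(i,j,k)-\phi(i',j,k)\|\le\eta\,e^{\lambda-u_{ii'}}$ whenever $u_{ii'}>\mu+1$.
\end{enumerate}
If $\eta\le1/(16000n)$, then $C(\sigma(u)+\phi)\ge\OPT$.
\end{lemma}

Let $p=p^Z$, $q=p^{\dec(Z)}$ and $\bar p=\E\,\sigma(u)$, with $u$ as in~\eqref{eq:u}. Take $K$ so large that $\tau\ge8$ and $\log(7n^2)/\tau\le1/10$. By~\eqref{eq:tail}, the event $\mathcal G=\{\|u-h/\tau\|\le1/10\}$ has probability at least $1/2$. Fix any $u$ in $\mathcal G$. We claim that $p-\bar p$ satisfies (i) and (ii) for this $u$ with $\eta=O(1/\tau)$, and that $p-q$ satisfies them with $\eta=O(1)$. All implied constants are absolute.

Fix a triplet and put $\Gamma=e^{\lambda-\mu}$. On this triplet, $e^{-\omega(h/\tau)}\le e^{1/5}\Gamma$. In (ii), put $s=u_{ii'}-\mu>1$, so that $e^{\lambda-u_{ii'}}=\Gamma e^{-s}$.

\paragraph{The perturbation $p-\bar p$}
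Let $u'$ be an independent copy of~\eqref{eq:u}, with separation times $S'$. By~\eqref{eq:lip} and~\eqref{eq:tail},
\begin{equation}\label{eq:l2}
\big(\E\|\sigma(u')(i,j,k)-p(i,j,k)\|^2\big)^{1/2}\le\frac{4e^{1/5}\Gamma}\tau\big(\E\,\zeta^2e^{\zeta/2}\big)^{1/2}=O(\Gamma/\tau).
\end{equation}
This gives (i). The same bound holds for $(i',j,k)$.

For (ii), the depth $h_{ii'}$ exceeds each of $h_{ij},h_{ik},h_{i'j},h_{i'k}$ by at least $\tau(s-1/5)\ge6s$. By Lemma~\ref{lem:geo}(i), $\Delta_{ii'}$ is at most $6e^{-6s}\le e^{-2s}$ times each of the four corresponding distances. Lemma~\ref{lem:geo}(ii) and~\eqref{eq:lip} then give
\begin{equation}\label{eq:smooth}
\|p(i,j,k)-p(i',j,k)\|=O(\Gamma e^{-s}/\tau).
\end{equation}
Next, $\sigma(u')$ agrees on the two triplets unless $S'_{ii'}\le S'_{ij}$ or $S'_{ii'}\le S'_{ik}$. In the first case, the first cut to separate either $ii'$ or $ij$ separates $ii'$. This has probability at most $\Delta_{ii'}/\Delta_{ij}\le e^{-2s}$, and the second case is similar. By~\eqref{eq:l2} and~\eqref{eq:smooth}, the difference $\sigma(u')(i,j,k)-\sigma(u')(i',j,k)$ has $L^2$ norm $O(\Gamma/\tau)$. Cauchy--Schwarz therefore gives
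\[
\|\bar p(i,j,k)-\bar p(i',j,k)\|=O(\Gamma e^{-s}/\tau).
\]
Together with~\eqref{eq:smooth}, this proves (ii).

\paragraph{The perturbation $p-q$}
If $u_{ab}>u_{ac}+1/5$, then $ab|c$ holds in $\dec(Z)$. Indeed, every pair scanned up to and including $ab$ has $u$-value at least $u_{ab}-1/5>u_{ac}$. So at that moment the tree containing $a$ and $b$ lies in a level-$u_{ac}$ block, and this block misses $c$.

If $\mu-\lambda\le1/5$, then (i) holds with $\eta=e^{1/5}$. Otherwise $q$ selects the pair of the triplet with the largest $h$, and $\|(p-q)(i,j,k)\|\le2e^{-\omega(h/\tau)}=O(\Gamma)$. In (ii), both $ii'|j$ and $ii'|k$ hold in $\dec(Z)$. Hence $q(i,j,k)=q(i',j,k)$, and~\eqref{eq:smooth} finishes the proof of the claim.

\paragraph{Combining the two}
Let $\kappa=1/(Kn)$ and
\[
\phi=\frac{(p-\bar p)+\kappa(p-q)}{\Pr[\mathcal G]}.
\]
For every $u$ in $\mathcal G$, this perturbation satisfies (i) and (ii) with $\eta=O(1/(Kn))$. For large $K$, Lemma~\ref{lem:absorb} gives $C(\sigma(u)+\phi)\ge\OPT$ on $\mathcal G$. Off $\mathcal G$, Lemma~\ref{lem:round} gives $C(\sigma(u))\ge\OPT$. Since $C$ is affine, averaging over $u$ gives $C(p+\kappa(p-q))\ge\OPT$, that is,
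\[
\kappa\,\big(C(\dec(Z))-\OPT\big)\le(1+\kappa)\big(C_\tau(Z)-\OPT\big).
\]
This is the stated inequality. Its left side is nonnegative, so $\OPT_\tau\ge\OPT$. Lemma~\ref{lem:encode} gives equality. \qed

\subsection{Proof of Lemma~\ref{lem:absorb}}\label{app:absorb}
The cost of a profile depends only on the sums $\sum_kp_{ij|k}$. We first show how to adjust these sums within one operation $\mathsf S$.

\begin{lemma}\label{lem:step}
Consider $m$ parts, $3\le m\le n$, with sizes $n_a>0$. Let $\varphi$ be a perturbation on triplets of parts with $\|\varphi\|\le1/(12n)$. There is a random binary tree on the parts such that, for all $a\ne b$,
\[
\sum_{c\ne a,b}n_c\Pr[ab|c]=\sum_{c\ne a,b}n_c\big(\tfrac13+\varphi_{ab|c}\big).
\]
\end{lemma}
\begin{proof}
Let $N_{ab}=\sum_{c\ne a,b}n_c$. Define a Markov chain $P$ on unordered pairs: from $\{a,b\}$, add a third part $c$ with probability $n_c/N_{ab}$, then delete one of the three uniformly. The chain is reversible for the weights $n_an_bN_{ab}$. The function $\bar\varphi_{ab}=\sum_cn_c\varphi_{ab|c}/N_{ab}$ has stationary mean zero, because $\varphi$ sums to zero on each triplet.

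Let $\operatorname{Lip}(y)=\max|y_{ab}-y_{ab'}|$, taken over pairs that share an element. We claim that $\operatorname{Lip}(Py)\le\frac23\operatorname{Lip}(y)$. Start two chains at $\{a,b\}$ and $\{a,b'\}$, with $n_b\ge n_{b'}$. Since $N_{ab}\le N_{ab'}$, we can couple them so that whenever the second adds some $c\ne b$, the first adds the same $c$. Whether or not this happens, the two triplets share at least two elements. Couple the deletions by matching these two elements, and matching the third elements with each other. The resulting pairs are equal with probability at least $1/3$, and otherwise share an element. This proves the claim.

Any two pairs are at most two such steps apart. So $P^t\bar\varphi$ has mean zero and oscillation at most $4(2/3)^t\|\varphi\|$. Hence $y=\sum_{t\ge0}P^t\bar\varphi$ converges, solves $y-Py=\bar\varphi$, and has oscillation at most $12\|\varphi\|$. After adding a constant, we may assume that $0\le y_{ab}\le1/m$.

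Choose $z\in\mathbb Z/m$ uniformly, and keep each pair with $a+b\equiv z$ with probability $my_{ab}$. This gives a matching that contains $ab$ with probability $y_{ab}$. Make the matched parts siblings, and join the resulting subtrees and the unmatched parts by a uniformly random tree. A triplet contains at most one matched pair, so
\[
\Pr[ab|c]=\tfrac13+y_{ab}-\tfrac13(y_{ab}+y_{ac}+y_{bc}).
\]
Averaging over $c$ with weights $n_c/N_{ab}$ gives $\frac13+(y-Py)_{ab}=\frac13+\bar\varphi_{ab}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We first decompose $\phi$ by levels. For each integer $r$, choose a representative in every level-$r$ block, and let $\pi_ri$ be the representative for $i$. Define
\[
\phi^r(i,j,k)=\begin{cases}\phi(\pi_ri,\pi_rj,\pi_rk)&\text{if }r\ge\mu+1,\\0&\text{otherwise,}\end{cases}
\qquad \varphi^r=\phi^r-\phi^{r-1}.
\]
Then $\phi=\sum_r\varphi^r$ is a finite sum of perturbations. Each $\varphi^r(i,j,k)$ vanishes unless $r\ge\mu+1$, and depends only on the level-$r$ blocks of $i,j,k$.

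If $\mu+1\le r<\mu+2$, then (i) gives $\|\varphi^r(i,j,k)\|\le\eta e^{\lambda-r+2}$. If $r\ge\mu+2$, then $\pi_ri$ and $\pi_{r-1}i$ lie in the same level-$(r-1)$ block, and likewise for $j$ and $k$. Changing the three points one at a time, (ii) gives $\|\varphi^r(i,j,k)\|\le3\eta e^{\lambda-r+1}$. In both cases,
\begin{equation}\label{eq:phir}
\|\varphi^r(i,j,k)\|\le9\eta\,e^{\lambda-r}.
\end{equation}

Now consider the random schedule of Appendix~\ref{app:round}. Let $Q(r,\lambda)$ be the probability that it is plain and that its first grid point $t\ge\lambda$ has $\lfloor t\rfloor=r$. Suppose that $r\ge\lambda+1$. Given a plain schedule with $L\ge r-\lambda+2$, this event has probability $1/L$. By~\eqref{eq:chi},
\begin{equation}\label{eq:Q}
Q(r,\lambda)\ge\int_{r-\lambda+2}^\infty\chi(L)\,dL\ge e^{\lambda-r-2}/20 .
\end{equation}

We modify the plain schedules as follows. When $\mathsf S(t)$ acts on a cluster with at least three parts, put $r=\lfloor t\rfloor$. In place of the uniform tree, use the tree of Lemma~\ref{lem:step} for the perturbation $\varphi^r/Q(r,\lambda)$, read as $0$ where $\varphi^r=0$. This is well defined on triplets of parts, since three distinct level-$t$ blocks determine both $\lambda$ and $\varphi^r$. By~\eqref{eq:phir} and~\eqref{eq:Q}, its norm is at most $180e^2\eta\le1/(12n)$.

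The modification does not change the clusters on which later operations act, which are the level-$t$ blocks. It affects only triplets lying in three distinct parts of one cluster. When $\varphi^{\lfloor t\rfloor}(i,j,k)\ne0$, the triplet lies in this position exactly if $t$ is the first grid point that is at least $\lambda$. So by Lemma~\ref{lem:step}, the expected number of $k$ for which $ij|k$ holds changes by
\[
\sum_k\sum_rQ(r,\lambda)\,\frac{\varphi^r_{ij|k}}{Q(r,\lambda)}=\sum_k\phi_{ij|k},
\]
where $\lambda$ refers to the triplet $(i,j,k)$. By Lemma~\ref{lem:round}, the modified random tree has expected cost $C(\sigma(u)+\phi)$. This cost is therefore at least $\OPT$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
Part (c) and the upper bound in (b) follow from Theorem~\ref{thm:main}. For (a), write $\beta=1/\tau>1$ and $\gamma=(1-\tau)/(2-\tau)$.

\subsection{Lower bound for \texorpdfstring{$\tau\ge1$}{tau >= 1}}
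First let $n=2m$, and let $w$ be the complete bipartite graph $K_{m,m}$ with unit weights. Then $C(p)=2m^3-R(p)$, where $R(p)=\sum_{i<j}w_{ij}\sum_kp_{ij|k}$. There are $m^2(m-1)$ triplets that meet both sides. So the uniform profile has cost $C_0=2m^3-\frac23m^2(m-1)$.

For a tree $T$, let $W_{ij}=n-|T[i\vee j]|$, with $W_{ii}=n-1$. Let $\mathbf 1_v$ be the indicator of the leaves below a node $v$, and $n_v$ their number. Then
\[
W=\sum_{v\ne\text{root}}(n_{\mathrm{parent}(v)}-n_v)\mathbf 1_v\mathbf 1_v^\top\succeq0,\qquad \sum_{i<j}W_{ij}=\binom n3 .
\]
Let $s_i=\pm1$ indicate the side of $i$. Using $s^\top Ws\ge0$,
\[
R(p^T)=\sum_{i<j}\frac{1-s_is_j}2W_{ij}\le\frac12\binom n3+\frac{n(n-1)}4\le\frac23m^2(m-1)+m^2 .
\]
Thus $C_0-m^2\le\OPT\le C_0$.

In Klein coordinates, divide one side as evenly as possible between the points $(\pm\frac12,0)$, and the other between $(0,\pm\frac12)$. Pairs from different sides have depth $h=\operatorname{artanh}(1/\sqrt8)\in(0.36,0.37)$. At most half of the pairs within a side have depth $h'=\operatorname{artanh}\frac12<0.55$, and the rest have depth $0$.

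Let $J(x)=2/(2+e^x)$. A triplet meeting both sides contributes $J((h'-h)/\tau)$ or $J(-h/\tau)$ to $R(p^Z)$, according to the depth of its same-side pair. We have $-\frac14\le J'<0$ everywhere, and $J'\le-0.18$ on $[-0.4,0]$. So the average contribution is at least
\[
\frac23+\frac{0.18\cdot0.36-0.19/4}{2\tau}\ge\frac23+\frac1{120\tau}.
\]

For $n=2m+1$, add an isolated point anywhere. This does not decrease $\OPT$, and it increases $C_\tau(Z)$ by at most $m^2$. For either parity, $n\ge1000\tau$ gives $m-1\ge0.49n$, and
\[
\OPT-C_\tau(Z)\ge m^2\Big(\frac{m-1}{120\tau}-2\Big)\ge\frac{nm^2}{500\tau}\ge\frac{C_\tau(Z)}{500\tau}.
\]
\qed

\begin{remark}\label{rem:factor}
Place the two sides of $K_{m,m}$ at $(\epsilon,0)$ and $(-\epsilon,0)$, and let $\epsilon\to0$. Then $C_\tau(Z)\to C_0\le\OPT+m^2$. However, $\dec(Z)$ separates the sides at the root, so its cost is $2m^3\ge\OPT+\frac23m^2(m-1)$. Hence Theorem~\ref{thm:main}(b) needs a factor of order $n$, and Theorem~\ref{thm:main}(a) is false for $\dec$ when $\tau$ is large.
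\end{remark}

\subsection{Lower bound for \texorpdfstring{$\tau<1$}{tau < 1}}
Let $n$ be large. Put $M=\lceil n^{1/(2-\tau)}\rceil$, $Q=n/M$ and $A=M/Q$. Then $A\ge1$ and $A^{\beta-1}\ge n^\gamma\ge Q\ge1$. Take a path on $M$ vertices with unit weights. Attach the other $n-M$ vertices as pendants, at most $Q$ to each path vertex, by edges of weight $1/n$.

Given a tree, partition its leaves into the maximal subtrees with at most $n/4$ leaves. A pair in different parts has $|T[i\vee j]|>n/4$. Either some path edge joins two parts, or the path lies in one part and at least $3n/4$ pendants lie outside it. Hence $\OPT\ge3n/16$.

Embed the $t$-th path vertex at angle $t/M$ with $a=1/M$. Embed its pendants at the same angle with $a=A/M$. By~\eqref{eq:soft} and Lemma~\ref{lem:geo}(iii),
\[
1-p^Z_{ij|k}=O_\tau\big((\delta_{ij}/\delta_{ik})^\beta+(\delta_{ij}/\delta_{jk})^\beta\big).
\]
A path edge has $M\delta_{ij}=3$. Seen from either endpoint, a path vertex $t$ steps away has $M\delta\ge t$, and its pendants have $M\delta\ge t+A$. So the relaxed cost of this edge is
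\[
O_\tau\Big(\sum_{t\ge1}t^{-\beta}+Q\sum_{t\ge0}(t+A)^{-\beta}\Big)=O_\tau(1+QA^{1-\beta})=O_\tau(1).
\]
A pendant edge has $M\delta_{ij}\le2A$. Its relaxed cost per unit weight is
\[
O_\tau\Big(Q+Q\sum_{t\ge1}\min\{1,(A/t)^\beta\}\Big)=O_\tau(QA)=O_\tau(M).
\]
The pendant edges have total weight at most $1$. Thus $C_\tau(Z)=O_\tau(M)$, and the gap is $\Omega_\tau(n/M)=\Omega_\tau(n^\gamma)$. \qed

\subsection{Upper bound for \texorpdfstring{$\tau<1$}{tau < 1}}
Fix $Z$ in the disk. For $i\ne j$ let
\[
s_{ij}=\sum_{k\in[n]}\min\{1,\delta_{ij}/\delta_{ik}\}^\beta\ge1 .
\]
By~\eqref{eq:soft} and Lemma~\ref{lem:geo}(iii), the coefficient of $w_{ij}$ in $C_\tau(Z)$ is $\Omega_\tau(s_{ij}+s_{ji})$.

We will partition any set $V$ of $m\ge2$ points at random into pieces of size at most $m/2$, so that
\begin{equation}\label{eq:sep}
\Pr[i\text{ and }j\text{ are separated}]=O_\tau\big(m^{\gamma-1}(s_{ij}+s_{ji})\big).
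\end{equation}
This suffices. Join the pieces by any binary tree and recurse. A pair separated within $V$ pays at most $m$, and the sizes at least halve at each step. Hence $\E|T[i\vee j]|=O_\tau(n^\gamma(s_{ij}+s_{ji}))$, and $\OPT=O_\tau(n^\gamma)\,C_\tau(Z)$.

Let $R=m^{1-\gamma}/8$. Call $k\in V$ \emph{heavy} if at least $R$ points $l\in V$ have $\delta_{kl}\le4a_k$, and \emph{light} otherwise. Make every heavy point a singleton piece. If $i$ is heavy, then $\delta_{ij}\ge a_i$ gives $s_{ij}\ge4^{-\beta}R$. So~\eqref{eq:sep} holds for all pairs that contain a heavy point.

For light $k$, let $I_k$ be the closed arc of angles within $a_k$ of $\theta_k$. Every angle lies in fewer than $R$ of these arcs. Indeed, among the arcs containing it, take the $I_k$ with the largest $a_k$. Each of these arcs $I_l$ then has $\delta_{kl}\le4a_k$.

Let $m'$ be the number of light points. If $m'\le m/2$, keep them as one piece. Otherwise let $\nu$ be the sum of the uniform probability measures on the arcs $I_k$. Cut the circle into four arcs of $\nu$-mass $m'/4$, at an offset that is uniform in $\nu$-mass, and assign the light points by their angles. If $k$ is assigned to an arc, then $I_k$ lies inside that arc or contains one of its ends. So each piece has size at most $m'/4+2R\le m/2$.

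Two light points $i,j$ are separated with probability at most $4\nu(I)/m'\le8\nu(I)/m$, where $I$ is the shorter arc between their angles. It remains to bound $\nu(I)$. If $I_k\subseteq I$, then $\delta_{ik}\le\delta_{ij}$, so there are at most $s_{ij}$ such $k$. Every other $I_k$ meeting $I$ contains an end of $I$, so there are fewer than $2R$ of these. Each of them has $\delta_{ik}\le\delta_{ij}+2a_k$, and contributes at most
\[
\min\{1,\delta_{ij}/(2a_k)\}\le2\min\{1,\delta_{ij}/\delta_{ik}\}.
\]
By H\"older's inequality and the identity $(1-\gamma)(1-\tau)=\gamma$,
\[
\nu(I)\le s_{ij}+2(2R)^{1-\tau}s_{ij}^{\tau}\le3m^\gamma s_{ij}.
\]
This proves~\eqref{eq:sep}. \qed

\section{Proof of Proposition~\ref{prop:low}}
\paragraph{Part (a)}
Take the path with weights $w_{i,i+1}=2-i/n$. Recursive bisection gives $\OPT=O(n\log n)$. Let $B$ be the cost of a profile that selects a heaviest pair in every triplet.

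Place the points in order on a circle about the origin, with angle $(1+i/n)/n$ between $i$ and $i+1$. At equal norms, depth strictly decreases with angle. So in every triplet containing an edge, the heaviest edge is strictly deepest. Hence $\OPT_\tau<B+1/(4n)$ for all sufficiently small $\tau$.

Now suppose that $C_\tau(Z)<B+1/(2n)$. Distinct weights differ by at least $1/n$. So in every triplet containing an edge, the heaviest edge has softmax weight above $1/2$, and is strictly deepest. This gives $h_{12}>h_{23}>\cdots$. It also gives $h_{il}<h_{l-2,l-1}$ for all $l\ge3$ and $i<l$: use the triplet $(l-2,l-1,l)$ if $i\ge l-2$, and $(i,l-1,l)$ otherwise.

Therefore, when the edge $(k-1,k)$ is scanned, all earlier edges have been scanned, and no pair containing a point $l>k$ has. So $\{1,\dots,k\}$ is a cluster of $\dec(Z)$ for every $k$, and $C(\dec(Z))\ge\sum_{k=2}^nk=\Omega(n^2)$. \qed

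\paragraph{Part (b)}
In a triplet, let $ij$ be a deepest pair and $ik$ a shallowest pair. By Lemma~\ref{lem:geo}(i),
\[
6e^{-h_{jk}}\ge\Delta_{jk}\ge\Delta_{ik}-\Delta_{ij}\ge(e^5-6)e^{-h_{ij}} .
\]
So $h_{ij}$ exceeds both other depths by more than $3$.

We claim that $ij|k$ holds in $\dec(Z)$. Every pair scanned up to $ij$ has $\Delta\le D:=6e^{-h_{ij}}$, whereas $\Delta_{ik}>4D$. Suppose that such pairs formed a path from $i$ to $k$. The path would contain points $v,v'$ with $\Delta_{iv}\in(2D,3D]$ and $\Delta_{iv'}\in(4D,5D]$. All three distances in the triplet $(i,v,v')$ would lie in $(D,8D]$. Its depths would then differ by less than $\log48<5$, contrary to the hypothesis.

Thus, whenever $ab|c$ fails in $\dec(Z)$, we have $1-p^Z_{ab|c}\ge(1+e^{-3/\tau})^{-1}$. Summing with the weights $w_{ab}\ge0$ proves the inequality. The statement about the infimum follows from Lemma~\ref{lem:encode}. \qed

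\end{document}
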